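\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Gb}{\overline{G}}
\begin{document}

\title[Minuscule lines and splitting abelian varieties]{Minuscule lines and splitting abelian varieties over the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction : why vary the prime $\ell$}

This article takes up the question of Murty and Patankar \cite{MP} on simple specializations, in the form where the ground field may not be enlarged.

{\bf Question 1.1.} \emph{Let $A$ be an abelian variety of dimension $g\geq 1$ over a number field $K$. Are the places at which $A$ has a simple specialization described by a Frobenius condition in a finite extension of $K$, apart from rare exceptions? How rare are the exceptions?}

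We first fix the vocabulary. A \emph{place} is a finite place $v$ of $K$ where $A$ has good reduction. We write $Nv$ for its norm, $A_v$ for the specialization over the residue field, $F_v$ for an arithmetic Frobenius element, and $P_v\in\Z[T]$ for the characteristic polynomial of $F_v$ on the Tate modules. We put $\End^0=\End\otimes\Q$.

A set of places is \emph{$\delta$-thin} if it has $O(x^{1-\delta}\log^2x)$ members of norm at most $x$. Implied constants may depend on $A/K$. The places whose norm is not prime form a $\frac12$-thin set. At the other places the splitting of $A_v$ is read off from the polynomial $R_v\in\Z[T]$ of degree $g$ defined by
\[P_v(T)=T^gR_v(T+Nv/T).\]

{\bf Lemma 1.2.} \emph{Suppose that $Nv=p$ is prime. The isogeny classes of simple factors of $A_v$ correspond to the irreducible factors of $R_v$ over $\Q$. Dimensions correspond to degrees, and multiplicities to multiplicities.}

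\begin{proof}
By Honda--Tate theory (\cite{Ta}; \cite{Wa}, Theorem 6.1), the Frobenius polynomial of a simple abelian variety $B$ over $\F_p$ is either irreducible without real roots or equal to $(T^2-p)^2$. In both cases, for a root $\pi$, the number $\pi+p/\pi$ has degree $\dim B$, and its conjugacy class determines $B$ up to isogeny.
\end{proof}

Let $M_\ell$ be the Zariski closure of the image of $\Gal_K$ in $\mathrm{GL}(V_\ell A)$, and $G_\ell$ its identity component. Murty and Zong (\cite{MZ}, Theorem 1.5) obtain absolutely simple specializations on a set of positive density under three hypotheses : the algebra $\End^0(A)=\End^0(A_{\overline K})$ is a field, $M_\ell$ is connected, and $V_\ell A$ has an elliptic minuscule factor. For special endomorphism algebras and dimensions, density one results are due to Chavdarov \cite{Ch} and Achter \cite{Ac1}.

Zywina (\cite{Zy1}, Theorems 1.2 and 1.4) determines the splitting of $A_v$ outside a set of density zero when $M_\ell$ is connected and the Mumford--Tate conjecture holds. He also points out that the answer can change when $M_\ell$ is disconnected. The quantitative results of \cite{Ac2} and \cite{Zy1} save a power of $\log x$. On the generalized Riemann hypothesis they save a power of $x$, with an exponent of order $1/g^2$ when $G_\ell=\mathrm{GSp}_{2g}$.

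We shall assume neither connectedness nor the Mumford--Tate conjecture. Our analytic input is the following recent result.

{\bf Theorem 1.3} (Cureton--Thorner; Liu). \emph{There is an absolute constant $\theta\in[\frac12,1)$ such that no Dedekind zeta function vanishes in the half-plane $\mathrm{Re}\,s>\theta$.}

The value $\theta=31/32$ is given in \cite{CT}, Theorem 1.1, and $\theta=7/8$ is admissible by \cite{Liu}, Theorem 17.1. These preprints extend work of OpenAI \cite{OAI}. We use Theorem 1.3 as stated, and all our estimates depend on it. Fix an admissible $\theta$. The generalized Riemann hypothesis would allow $\theta=\frac12$.

Let $K^*$ be the compositum of the extensions of $K$ that lie in $K(A[\ell])$ for infinitely many primes $\ell$. It is finite and Galois over $K$ (\S 2). Here is the answer to (1.1).

{\bf Theorem 1.4.} \emph{Let $A$ be any abelian variety of dimension $g\geq1$ over any number field $K$, and put}
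\[\delta_1=\frac{1-\theta}{4g^2+2g+3}.\]
\emph{Outside a $\delta_1$-thin set of places, the following depend only on the conjugacy class of $F_v$ in $\Gal(K^*/K)$} :

1) \emph{the number of isogeny classes of simple factors of $A_v$, and the list of their multiplicities;}

2) \emph{the number of isogeny classes of simple factors of $A_v$ over the algebraic closure of the residue field;}

3) \emph{when $g\leq5$, the dimensions of the simple factors of each multiplicity.}

\emph{In particular, there is a rational number $d$, with $[K^*:K]\,d\in\Z$, such that}
\[\#\{v:\ Nv\leq x,\ A_v\ \text{is simple}\}=d\,\Li(x)+O(x^{1-\delta_1}\log^2x).\]

One might expect the component group of $M_\ell$ to govern the answer. It does not. For the Jacobian of $y^2=x^{31}+1$ over $\Q$ one has $d=37/90$, and the Hilbert class field of $\Q(\sqrt{-31})$ intervenes (6.1).

When all endomorphisms are defined over $K$, as in \cite{MZ}, we identify the Frobenius condition and obtain a much better exponent. Let $K_0$ be the fixed field of those elements of $\Gal_K$ that act on $G_\ell\otimes\overline\Q_\ell$ by inner automorphisms. It is a finite Galois extension of $K$, equal to $K$ when $M_\ell$ is connected, and it is independent of $\ell$ (4.2).

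{\bf Theorem 1.5.} \emph{Suppose that $\End(A)=\End(A_{\overline K})$. Write $A\sim\prod_iA_i^{a_i}$, with the $A_i$ simple and pairwise non-isogenous. Let $E_i$ be the center of $\End^0(A_i)$, let $d_i^2=[\End^0(A_i):E_i]$, and put}
\[n_i=\frac{2\dim A_i}{d_i[E_i:\Q]},\qquad n=\max_in_i,\qquad\delta_2=\frac{1-\theta}{2n-1}.\]
\emph{The following hold outside a $\delta_2$-thin set of places.}

1) \emph{If $v$ splits completely in $K_0$, then $A_v\sim\prod_iB_i^{a_id_i}$, where $\dim B_i=\dim A_i/d_i$ and the $B_i$ are absolutely simple and geometrically pairwise non-isogenous.}

2) \emph{If $\End^0(A)$ is a field and $v$ does not split completely in $K_0$, then $A_v$ is not simple.}

Together with (2.1), this removes the second and third hypotheses from the theorem of Murty and Zong and turns its conclusion into an asymptotic formula.

{\bf Corollary 1.6.} \emph{Suppose that $E=\End^0(A)=\End^0(A_{\overline K})$ is a field, and let $n=2g/[E:\Q]$. The number of places of norm at most $x$ with $A_v$ simple, and the number with $A_v$ absolutely simple, are both}
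\[\frac{\Li(x)}{[K_0:K]}+O\big(x^{1-\frac{1-\theta}{2n-1}}\log^2x\big).\]

With $\theta=7/8$ the saving in the exponent is at least $1/(32g-8)$. With $\theta=\frac12$ it is at least $1/(8g-2)$.

The method of \cite{MZ} looks for one prime $\ell$ at which irreducibility can be seen. We average over $\ell$ instead. For fixed $v$, the mean number of roots of $R_v$ modulo $\ell$ counts its irreducible factors, by Kronecker's theorem. As $v$ varies, the contributions of different $\ell$ are essentially independent, by a theorem of Serre which also underlies the sieve of \cite{Zy1}. Theorem 1.3 makes both facts valid in a common range, and Tur\'an's variance argument then gives a zero-one law like that of Kolmogorov. For (1.5) we count fixed lines in place of roots, which lowers the degrees of the fields involved.

{\bf Remark 1.7.} Two points are not settled here. For $g\geq6$, the proof of (1.4) does not determine the dimensions of the factors in general; see the end of \S 3. And when the endomorphisms are not all defined over $K$, we prove that the density exists for simple specializations, but not for absolutely simple ones.

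\section{Two lemmas}

{\bf Lemma 2.1.} \emph{Fix a number field $k$ and a real number $b>0$. Let $x\geq2$, and let $L/k$ be a Galois extension with group $\Gamma$. Suppose that $|\Gamma|$ and the product of the rational primes ramified in $L$ are at most $x^b$. For a class function $f$ on $\Gamma$ with mean $\langle f\rangle$,}
\[\sum_{N\mathfrak p\leq x}f(F_{\mathfrak p})=\langle f\rangle\Li(x)+O_{k,b}(\|f\|\,x^\theta\log^2x),\]
\emph{where $\mathfrak p$ runs over the primes of $k$ unramified in $L$ and $\|f\|=\sum_{\gamma\in\Gamma}|f(\gamma)|$. If $f$ is a permutation character, $\|f\|$ may be replaced by $f(1)$.}

\begin{proof}
For the indicator function of a conjugacy class $C$ the error is
\[O\Big(\frac{|C|}{|\Gamma|}\,x^\theta\big(\log|\mathrm{disc}\,L|+[L:\Q]\log x\big)\Big),\]
with an absolute constant. For $\theta=\frac12$ this is the theorem of Lagarias and Odlyzko \cite{LO}, in the form of \cite{Se1}, Th\'eor\`eme 4. The Riemann hypothesis enters that proof only through the bound $|x^\rho|\leq x^{1/2}$ for the zeros $\rho$ of $\zeta_L$, which (1.3) replaces by $|x^\rho|\leq x^\theta$. See also \cite{FSW}, Theorem 1.1. The root discriminant of $L$, hence of each subfield, is at most $x^{O(1)}$ (\cite{Se1}, \S 1). Summing over $C$ gives the first assertion.

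For the second we may suppose that the action is transitive, with stabilizer $\Gal(L/L_1)$. Then $f(F_{\mathfrak p})$ is the number of primes of $L_1$ of relative degree one above $\mathfrak p$. Apply the displayed bound to the trivial extension of $L_1$. The primes of higher relative degree, and those above primes ramified in $L$, contribute $O(f(1)x^{1/2})$.
\end{proof}

Omitting a bounded number of terms does not affect these estimates.

Put $\Gamma_\ell=\Gal(K(A[\ell])/K)$. By Serre (\cite{Se2}, no.~138; see \cite{Zy1}, \S 2), there is a finite Galois extension $K'/K$ such that the fields $K'(A[\ell])$ are linearly disjoint over $K'$. A field contained in two of the $K(A[\ell])$ therefore lies in $K'$, so $K^*\subset K'$. Since $K'$ has finitely many subfields,
\begin{equation}\label{tail}
K'\cap K(A[\ell])\subset K^*\quad\text{for all large }\ell.
\end{equation}

{\bf Lemma 2.2.} \emph{For each prime $\ell$ let $f_\ell:\Gamma_\ell\to[0,1]$ be a class function. Let $\nu$ be a real function on the places which takes finitely many values. Put $y=x^{\delta_1}$ and let $\Lambda$ be the set of primes in $(y,2y]$. Suppose that, as $x\to\infty$, uniformly for $Nv\leq x$,}
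\[\nu(v)=\frac1{|\Lambda|}\sum_{\ell\in\Lambda,\ v\nmid\ell}f_\ell(F_v)+o(1).\]
\emph{Then outside a $\delta_1$-thin set, $\nu(v)$ depends only on the class of $F_v$ in $\Gal(K^*/K)$.}

\begin{proof}
Discard the places ramified in $K'$, and fix a conjugacy class $C$ of $\Gal(K'/K)$. The mean of $f_\ell$ over a coset of $\Gal_{K'}$ lying above $C$ depends only on $C$. Call it $m_\ell(C)$. Put
\[h_\ell=\mathbf 1_C\cdot(f_\ell-m_\ell(C)),\]
with the convention that $h_\ell(F_v)=0$ for $v\mid\ell$.

For $\ell\neq\ell'$, the functions $f_\ell$ and $f_{\ell'}$ are independent on each coset of $\Gal_{K'}$. So $h_\ell h_{\ell'}$ has mean zero. For large $\ell$ we have $\Gamma_\ell\subset\mathrm{GSp}_{2g}(\F_\ell)$. Hence, for $\ell,\ell'\in\Lambda$, the product $h_\ell h_{\ell'}$ is a class function on a Galois group of order $O(y^{2D})$, where $D=2g^2+g+1$. By (2.1),
\[\sum_{Nv\leq x}\Big(\frac1{|\Lambda|}\sum_{\ell\in\Lambda}h_\ell(F_v)\Big)^2\ll\frac{\Li(x)}{|\Lambda|}+y^{2D}x^\theta\log^2x\ll x^{1-\delta_1}\log^2x.\]

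Let $m(C,x)$ be the average of the $m_\ell(C)$ over $\Lambda$. Fix $\varepsilon>0$ less than half of every gap between values of $\nu$. By the last estimate, all but $O_\varepsilon(x^{1-\delta_1}\log^2x)$ of the places of class $C$ and norm at most $x$ satisfy $|\nu(v)-m(C,x)|<\varepsilon$. On these places $\nu$ takes a single value $\nu(C,x)$.

There are $\gg x/\log x$ places of class $C$ and norm at most $x$. So, for $x$ large and $x\leq x'\leq2x$, one of them is exceptional neither for $x$ nor for $x'$, and $\nu(C,x)=\nu(C,x')$. Thus $\nu(C,x)$ is eventually a constant $\nu(C)$, and $\nu(v)=\nu(C)$ for the places of class $C$ outside a $\delta_1$-thin set.

As $\varepsilon$ can be taken arbitrarily small, $\nu(C)=\lim m(C,x)$. Finally, $m_\ell(C)$ depends only on the restriction of $C$ to $K'\cap K(A[\ell])$. By \eqref{tail}, $\nu(C)$ depends only on the restriction of $C$ to $K^*$.
\end{proof}

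\section{Splitting over the ground field}

The \emph{pattern} of a polynomial over a field is the multiset of pairs (degree, multiplicity) attached to its distinct irreducible factors.

Let $H_v$ be the Galois group of $R_v$ over $\Q$, acting on the distinct roots. An element of $H_v$ also has a pattern : each cycle contributes its length and the common multiplicity of the roots in it. For a pattern $\tau$, let $\nu_\tau(v)$ be the proportion of elements of $H_v$ with pattern $\tau$. It lies in $[0,1]\cap\frac1{g!}\Z$.

{\bf Proposition 3.1.} \emph{Outside a $\delta_1$-thin set, all the numbers $\nu_\tau(v)$ depend only on the class of $F_v$ in $\Gal(K^*/K)$.}

\begin{proof}
The field $K(A[\ell])$ contains the $\ell$-th roots of unity. So, for $v\nmid\ell$, the class of $F_v$ in $\Gamma_\ell$ determines $P_v$ and $Nv$ modulo $\ell$, and hence $R_v$ modulo $\ell$. Let $f_\ell$ be the class function equal to $1$ if this reduction has pattern $\tau$, and to $0$ otherwise.

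Let $Nv\leq x$. By Weil's bound, the discriminant of the product of the distinct irreducible factors of $R_v$ is a nonzero integer of size at most $x^{O(1)}$. It has $O(1)$ prime divisors larger than $y=x^{\delta_1}$. At a prime $\ell$ not dividing it, the pattern of $R_v$ modulo $\ell$ is that of a Frobenius element at $\ell$ in $H_v$. Apply (2.1) to the splitting field of $R_v$ over $\Q$, at $y$ and at $2y$. This gives the hypothesis of (2.2) for $\nu_\tau$. There are only finitely many $\tau$ to consider.
\end{proof}

From now on, $e$ is a positive integer divisible by the order of every root of unity of degree at most $(2g)!$ over $\Q$. Two roots of $P_v$ whose ratio is a root of unity then have the same $e$-th power.

3.2. \emph{Proof of Theorem} 1.4. We may suppose that $Nv$ is prime.

1) By (1.2), the number of isogeny classes of simple factors of multiplicity $m$ is the number of orbits of $H_v$ on the roots of multiplicity $m$. This is the mean number of fixed points on those roots, which is a fixed linear combination of the $\nu_\tau(v)$. So (3.1) applies. The asymptotic formula then follows from (2.1) for $K^*/K$.

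2) By Tate's theorem, the number in question is the number of distinct irreducible factors of the characteristic polynomial of $F_v^e$. The proof of (3.1) and the count of orbits apply to this polynomial in place of $R_v$.

3) Fix $m$, and consider the group induced by $H_v$ on the $r\leq5$ roots of multiplicity $m$. The $\nu_\tau(v)$ determine $r$, the order of this group, the orders of its elements and the number of its orbits. We check that these determine the orbit lengths. The only pairs of distinct partitions of $r$ with equally many parts are
\[(3,1),\ (2,2)\,;\qquad(3,1,1),\ (2,2,1)\,;\qquad(4,1),\ (3,2).\]
Divisibility of the order by $3$ separates each of the first two pairs. If two groups of the same order realize the last pair, that order is divisible by $12$. The second group is then $\mathfrak S_3\times\mathfrak S_2$. It has an element of order $6$, and the first group does not. \hfill$\square$

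In $\mathfrak S_6$ there are two Klein four-groups with the same cycle types and with orbit lengths $(2,2,2)$ and $(4,1,1)$. This is why the argument for 3) stops at $g=5$.

\section{Minuscule lines}

In this section and the next, the hypotheses and notation are those of (1.5), and $y=x^{\delta_2}$.

4.1. We use the following known facts.

a) By Faltings \cite{Fa}, $G_\ell$ is reductive with commutant $\End(A)\otimes\Q_\ell$. Hence, as $M_\ell$-modules,
\[V_\ell A\otimes\overline\Q_\ell=\bigoplus_i\ \bigoplus_{\sigma:E_i\to\overline\Q_\ell}V_\sigma^{\,a_id_i},\]
where $V_\sigma$ has dimension $n_i$, and the $V_\sigma$ are irreducible and pairwise non-isomorphic under $G_\ell$.

b) Each $V_\sigma$ is minuscule (Pink \cite{Pi}, Corollary 5.11) : its weights have multiplicity one and form a single orbit of the Weyl group. By a), distinct $V_\sigma$ have no weight in common.

c) For each $v$ and $i$ there is a monic $P_{v,i}\in E_i[T]$, with integral coefficients, such that $\sigma P_{v,i}$ is the characteristic polynomial of $F_v$ on $V_\sigma$ whenever $v\nmid\ell$. Indeed, \cite{Ri}, Theorem 2.1.2, gives this for the $d_i$-th power. Thus
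\[P_v=\prod_iQ_{v,i}^{\,a_id_i},\qquad Q_{v,i}=N_{E_i/\Q}P_{v,i}.\]

d) The character group of a maximal torus of $G_\ell$, together with the set of weights in it, is independent of $\ell$ up to isomorphism (\cite{Se2}, no.~133).

e) For large $\ell$, the closure of $G_\ell$ in $\mathrm{GL}(T_\ell A)$ is reductive over $\Z_\ell$. Let $\Gb$ be its special fibre and $\Gb^{\mathrm{sc}}$ the simply connected cover of the derived group of $\Gb$. Then $\Gamma_\ell\cap\Gb(\F_\ell)$ has bounded index in $\Gb(\F_\ell)$ and contains the image of $\Gb^{\mathrm{sc}}(\F_\ell)$. This is due to Serre and Wintenberger \cite{Wi}; see \cite{Zy2}, Theorem 1.1. It applies to $A_{K'}$ as well.

Call $v$ \emph{degenerate} if two roots of $\prod_iQ_{v,i}$, listed with multiplicity, have the same $e$-th power. This is the condition studied in \cite{MZ}, Proposition 1.4.

Fix a Borel subgroup $B$ and a maximal torus $T\subset B$ of $G_\ell\otimes\overline\Q_\ell$. Each component of $M_\ell$ contains an element normalizing $(B,T)$. This element permutes the weights of each $V_\sigma$, and the permutation depends only on the component. In this way $\Gal_K$ acts on the weights. Since the weights generate the character group, the kernel of this action is $\Gal_{K_0}$.

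{\bf Lemma 4.2.} 1) \emph{Every nondegenerate place prime to $\ell$ splits completely in $K_0$. Among the places that split completely, the degenerate ones have density zero. In particular $K_0$ is independent of $\ell$.}

2) \emph{If $\End^0(A)$ is a field, an element of $\Gal_K$ outside $\Gal_{K_0}$ moves some weight of every $V_\sigma$.}

\begin{proof}
A semisimple element of $M_\ell$, such as the image of $F_v$, is conjugate under $G_\ell$ to an element $u$ normalizing $(B,T)$ (\cite{St}, 7.5). If $u$ has a cycle of length $k>1$ on the weights of $V_\sigma$, then it has $k$ eigenvalues on $V_\sigma$ with the same $k$-th power.

Suppose instead that $u$ fixes the weights of $V_\sigma$ for all $\sigma$ in some set. For general $t\in T$, the eigenvalues of $(ut)^e$ on the sum of these $V_\sigma$ are distinct, by b). So this property holds on a dense open subset of the component of $u$. By Chebotarev's theorem it holds for the Frobenius elements in that component, outside a set of density zero.

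Taking all $\sigma$ gives 1), since a Galois extension is determined by its completely split places up to density zero. Now take a single $\sigma$, belonging to $E_i$. Up to density zero, $F_v$ fixes the weights of $V_\sigma$ exactly when the roots of $P_{v,i}$ have distinct $e$-th powers. So the kernel of the action on these weights depends only on $i$. This gives 2).
\end{proof}

Let $\lambda$ be a prime of $E_i$ of degree one above a large prime $\ell$. The corresponding $V_\sigma$ is cut out by an idempotent of $\End(A)\otimes\Z_\ell$. Let $\overline V_\lambda\subset A[\ell]$ be its reduction, of dimension $n_i$ over $\F_\ell$.

A line in $\overline V_\lambda\otimes\overline\F_\ell$ is called \emph{minuscule} if it is a weight line for some maximal torus of $\Gb\otimes\overline\F_\ell$. By b), the minuscule lines form the orbit of a highest weight line, so their stabilizers are parabolic. Let $Y_\lambda$ be the set of minuscule lines defined over $\F_\ell$. It has $O(\ell^{n-1})$ elements. Since $\Gamma_\ell$ normalizes $\Gb$, it permutes $Y_\lambda$. Let $N_\lambda$ be the permutation character.

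Let $\Delta_v$ be $Nv$ times the discriminant of the product of the distinct irreducible factors of $P_v$. Then $0<|\Delta_v|\leq(Nv)^{O(1)}$. That product annihilates $F_v$ on $T_\ell A$, so $F_v$ is semisimple on $A[\ell]$ whenever $\ell\nmid\Delta_v$.

{\bf Lemma 4.3.} \emph{Let $\lambda,\lambda'$ be primes of degree one of $E_i,E_{i'}$, above large primes $\ell,\ell'$.}

1) \emph{The group $\Gal_K$ is transitive on $Y_\lambda$. On $Y_\lambda\times Y_{\lambda'}$ it is transitive if $\ell\neq\ell'$, and it has $O(1)$ orbits if $\ell=\ell'$.}

2) \emph{Suppose that $P_{v,i}$ is separable and $\ell\nmid\Delta_v$. Then $N_\lambda(F_v)$ is at most the number of roots of $P_{v,i}$ modulo $\lambda$. Equality holds if $v$ splits completely in $K_0$.}

3) \emph{Suppose in addition that $\End^0(A)$ is a field and that $v$ does not split completely in $K_0$. Then $N_\lambda(F_v)<n$.}

\begin{proof}
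1) Parabolic subgroups are connected, so by Lang's theorem $Y_\lambda$ is a single orbit of $\Gb^{\mathrm{sc}}(\F_\ell)$. By e), $\Gal_{K'}$ is transitive on $Y_\lambda$. Linear disjointness over $K'$ then settles the case $\ell\neq\ell'$. If $\ell=\ell'$, the Bruhat decomposition bounds the number of geometric orbits on pairs by the order of the Weyl group. The stabilizer of a pair is an intersection of two parabolic subgroups, hence connected. So each geometric orbit contains at most one rational orbit.

2) The eigenvalues of $F_v$ on $\overline V_\lambda$ are distinct. Its rational eigenlines correspond to the roots of $P_{v,i}$ modulo $\lambda$, which gives the inequality.

An automorphism of a reductive $\Z_\ell$-group induces the same automorphism of the based root datum on both fibres. So, if $v$ splits completely in $K_0$, then $F_v$ acts on $\Gb$ through a semisimple element of the adjoint group. It therefore centralizes a maximal torus, and its eigenlines are the weight lines of that torus. They are all minuscule.

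3) Over $\overline\F_\ell$, the element $F_v$ normalizes a pair $(B,T)$ in $\Gb$. It commutes with the sum $\mu$ of the positive coroots, a cocharacter whose centralizer in $\Gb$ is $T$. So $\mu$ stabilizes each eigenline of $F_v$. If the eigenline is minuscule, its stabilizer is a parabolic subgroup containing the image of $\mu$. That subgroup has a maximal torus containing this image, and the torus must be $T$. Thus every minuscule eigenline is a weight line of $T$. If all $n$ eigenlines were minuscule, $F_v$ would fix every weight of $\overline V_\lambda$, contrary to (4.2), 2).
\end{proof}

{\bf Proposition 4.4.} \emph{The following hold outside a $\delta_2$-thin set of places.}

1) \emph{If $v$ is nondegenerate, each $P_{v,i}$ is irreducible over $E_i$.}

2) \emph{If $\End^0(A)=E_1$ is a field and $v$ does not split completely in $K_0$, then $P_{v,1}$ is reducible over $E_1$.}

\begin{proof}
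Fix $i$. There is an integer $b$ such that, for $Nv\leq x$, the number $\Delta_v$ has at most $b$ prime divisors larger than $y$. For $0\leq j\leq b$, let $\Lambda_j$ be the set of primes of $E_i$ of degree one with norm in $(2^jy,2^{j+1}y]$. Put
\[S_j(v)=\frac1{|\Lambda_j|}\sum_{\lambda\in\Lambda_j,\ \lambda\nmid Nv}\big(N_\lambda(F_v)-1\big).\]

The function $(N_\lambda-1)(N_{\lambda'}-1)$ is a signed sum of four permutation characters of degree $O(y^{2n-2})$. By (4.3), 1), its mean is $0$ if $\lambda$ and $\lambda'$ have different norms, and $O(1)$ otherwise. The second form of (2.1) gives
\[\sum_{Nv\leq x}S_j(v)^2\ll\frac{\Li(x)}{|\Lambda_j|}+y^{2n-2}x^\theta\log^2x\ll x^{1-\delta_2}\log^2x.\]
So, with $O(x^{1-\delta_2}\log^2x)$ exceptions, a place of norm at most $x$ satisfies $|S_j(v)|\leq1/(2\cdot n!)$ for every $j$. Take such a place, with $x$ large, and choose $j$ so that no member of $\Lambda_j$ divides $\Delta_v$.

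Suppose that $P_{v,i}$ is separable, with $s$ irreducible factors over $E_i$. Apply (2.1) to its splitting field over $E_i$. The average over $\Lambda_j$ of its number of roots modulo $\lambda$ is $s+o(1)$, and it splits completely modulo a proportion at least $1/n!-o(1)$ of the $\lambda\in\Lambda_j$. Both estimates are uniform in $v$.

--- \emph{Case} 1) : The polynomial $P_{v,i}$ is separable, and $v$ splits completely in $K_0$ by (4.2). By (4.3), 2), we have $S_j(v)=s-1+o(1)$. So $s=1$.

--- \emph{Case} 2) : If $P_{v,1}$ were irreducible, parts 2) and 3) of (4.3) would give $S_j(v)\leq-1/n!+o(1)$, a contradiction.
\end{proof}

\section{Degenerate places}

It remains to count the degenerate places that split completely in $K_0$. Such a place lies below a place of $K_0$ with the same norm and the same specialization. So we suppose in (5.1) and (5.2) that $K=K_0$.

We detect a degenerate place at auxiliary primes which split in a field depending on that place. This device goes back to Murty, Murty and Saradha \cite{MMS}.

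{\bf Lemma 5.1.} \emph{To each place $v$ one can attach a Galois extension $L_v$ of $\Q$, containing the $E_i$, with the following properties. Its degree is bounded, and the product of its ramified primes is at most $(Nv)^{O(1)}$. If $\ell$ exceeds a constant independent of $v$, splits completely in $L_v$ and does not divide $\Delta_v$, then $F_v$ centralizes a split maximal torus of $\Gb$.}

\begin{proof}
By (4.1), d), there is an integer $N\geq1$ which, for every $\ell$, kills the quotient of the weight lattice by the root lattice of the root system of $G_\ell$. Choose a modulus $\mathfrak m$ of $K$, supported at infinity and at the primes of bad reduction, such that every element $\equiv1\bmod\mathfrak m$ is an $N$-th power in the completions at all of them. By (4.2), each ray class modulo $\mathfrak m$ contains a nondegenerate place. Fix one in each class.

Let $w$ be the one in the class of $v$. As ideals, $v=w\cdot(\varpi)$ with $\varpi\equiv1\bmod\mathfrak m$. Let $L_v$ be the Galois closure over $\Q$ of the field generated by $K$, the $E_i$, and all $N$-th roots of $\varpi$ and of the roots of $P_vP_w$. It contains the $N$-th roots of unity. Its degree is bounded, and it ramifies only at divisors of $\Delta_v$ and of a fixed integer.

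Let $\ell$ be as in the statement. We may suppose that $\ell\nmid N\Delta_w$ and that $\ell$ is prime to $\mathfrak m$. Since $K=K_0$, conjugation defines a homomorphism $\Gal_K\to\Gb^{\mathrm{ad}}(\F_\ell)$. Let $s_v,s_w$ be the images of $F_v,F_w$. They are semisimple. The values of the roots on them are ratios of eigenvalues of $F_v$ or $F_w$, hence $N$-th powers in $\F_\ell^\times$. Consider
\[\kappa:\Gal_K\longrightarrow\Gb^{\mathrm{ad}}(\F_\ell)\big/\,\mathrm{im}\,\Gb^{\mathrm{sc}}(\F_\ell).\]
Its target is an abelian group killed by $N$.

--- \emph{The group $\Gb$ is split, and $\kappa(F_w)=1$} :

The element $F_w$ centralizes a maximal torus $T$ defined over $\F_\ell$. Since $w$ is nondegenerate and $\ell\nmid\Delta_w$, the weight spaces of $T$ in $A[\ell]\otimes\overline\F_\ell$ are the eigenspaces of $F_w$. These are defined over $\F_\ell$, so $T$ is split. Then $s_w$ is an $N$-th power in the group of rational points of the adjoint torus.

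--- \emph{One has $\kappa(F_v)=1$} :

The character $\kappa$ is unramified outside $\ell\mathfrak m$. The element $\varpi$ is an $N$-th power in every completion above $\ell\mathfrak m$, because $\ell$ splits completely in $L_v$. Artin reciprocity gives $\kappa(F_v)=\kappa(F_w)$.

So $s_v$ lifts to a semisimple element $\tilde s\in\Gb^{\mathrm{sc}}(\F_\ell)$. Over $\overline\F_\ell$ it is conjugate to a point $t$ of a split maximal torus of $\Gb^{\mathrm{sc}}$. For every character $\omega$ of that torus, $N\omega$ lies in the root lattice, so $\omega(t)^N$ is an $N$-th power in $\F_\ell^\times$. As $\F_\ell$ contains the $N$-th roots of unity, $\omega(t)\in\F_\ell$. Thus $t$ is rational. Its centralizer is connected (\cite{St}, \S 8), and by Lang's theorem $\tilde s$ is conjugate to $t$ over $\F_\ell$.
\end{proof}

{\bf Proposition 5.2.} \emph{The degenerate places form a $\delta_2$-thin set.}

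\begin{proof}
Let $\Lambda$ be the set of primes $\ell\in(y,2y]$ which split completely in all the $E_i$ and for which $\Gb$ is split. For $\ell\in\Lambda$, let $Z$ be the set of ordered pairs of distinct elements of $\coprod_i\coprod_{\lambda\mid\ell}Y_\lambda$. It has $O(y^{2n-2})$ elements and, by (4.3), a bounded number of $\Gamma_\ell$-orbits. For $\gamma\in\Gamma_\ell$, let $\Psi_\ell(\gamma)$ be the number of pairs fixed by $\gamma$ on which the two eigenvalues of $\gamma$ have the same $e$-th power.

Fix a split maximal torus $T$. By the Bruhat decomposition, each orbit in $Z$ contains a pair of weight lines of $T$. Their weights $\chi,\chi'$ are distinct. Let $H\subset\Gamma_\ell$ be the stabilizer of this pair, let $\eta:H\to\F_\ell^\times$ be the ratio of the two eigenvalues, and let $H_1=\ker\eta^e$.

By (4.1), e), $H$ contains a subgroup of bounded index in $T(\F_\ell)$, on which $\eta=\chi/\chi'$. By (4.1), d), the character $\chi/\chi'$ is a bounded power of a primitive character. Hence $[H:H_1]\gg y$.

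The orbit contributes $[H:H_1]^{-1}\,\mathrm{Ind}_{H_1}^{\Gamma_\ell}1$ to $\Psi_\ell$. Applying the second form of (2.1) to these permutation characters, we get
\[\sum_{Nv\leq x,\ v\nmid\ell}\Psi_\ell(F_v)\ll\frac{\Li(x)}y+|Z|\,x^\theta\log^2x\ll x^{1-\delta_2}\log^2x.\]

Now let $v$ be degenerate with $Nv\leq x$. By (2.1), there are $\gg y/\log y$ primes $\ell\in(y,2y]$ which split completely in $L_v$ and do not divide $\Delta_v$, uniformly in $v$. By (5.1), each of them lies in $\Lambda$, and $F_v$ fixes all the weight lines of a split maximal torus. The eigenvalues on these lines are the reductions of the roots of $\prod_iQ_{v,i}$. Two of them have the same $e$-th power, so $\Psi_\ell(F_v)\geq1$. Summing the last estimate over the $O(y/\log y)$ primes of $\Lambda$ proves the proposition.
\end{proof}

5.3. \emph{Proof of Theorem} 1.5. We may suppose that $Nv=p$ is prime.

1) By (5.2) and (4.4), we may suppose that $v$ is nondegenerate and that each $P_{v,i}$ is irreducible over $E_i$. Then $Q_{v,i}$ has distinct roots, permuted transitively by $\Gal_\Q$. It differs from $T^2-p$, whose roots have ratio $-1$. So it is the Frobenius polynomial of a simple abelian variety $B_i$ over $\F_p$, of dimension $\dim A_i/d_i$, and $A_v\sim\prod B_i^{a_id_i}$.

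For every $r\geq1$, the $r$-th powers of the roots of $\prod_iQ_{v,i}$ are distinct. So the Frobenius polynomials of the $B_i$ over $\F_{p^r}$ are irreducible and pairwise distinct. This proves 1).

2) Suppose that $v$ does not split completely in $K_0$ and that $A_v$ is simple. If $g\neq2$, then $P_v$ is irreducible, as recalled in the proof of (1.2). So $P_{v,1}$ is irreducible, and $v$ lies in the thin set of (4.4).

If $g=2$, there is no such $v$. Indeed, by (4.2) the image of $G_\ell$ in $\mathrm{GL}(V_\sigma)$ would have a nontrivial diagram automorphism fixing the highest weight. Among minuscule representations of dimension $1$, $2$ or $4$, this happens only for the tensor product of the standard representations of $\mathrm{SL}_2\times\mathrm{SL}_2$. That representation is orthogonal, whereas $\dim V_\sigma=4$ means that $V_\sigma$ is the whole Tate module, which is symplectic. \hfill$\square$

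\section{An example}

Let $J$ be the Jacobian over $\Q$ of $y^2=x^{31}+1$. It has dimension $15$ and complex multiplication by $E=\Q(\zeta_{31})$, of type $\Phi=\{1,\dots,15\}\subset(\Z/31)^\times$. Every odd character has nonzero sum over $\Phi$ (Kubota \cite{Ku}). So $J$ is absolutely simple, and $G_\ell$ is the whole torus of elements $a$ of $(E\otimes\Q_\ell)^\times$ with $a\bar a$ scalar. This torus contains the image of $\Gal_E$. The component of $M_\ell$ containing $F_p$ therefore depends only on $p$ modulo $31$.

{\bf Proposition 6.1.} \emph{Let $p\nmid62$ be a prime of order $r$ modulo $31$. Then $J_p$ is simple if and only if either $r\in\{1,3,5\}$, or $r=15$ and the primes of $\Q(\sqrt{-31})$ above $p$ are not principal. These primes $p$ have density $37/90$.}

\begin{proof}
Let $H=\langle p\rangle\subset(\Z/31)^\times$ and $E_0=E^H$. The Frobenius endomorphism $\pi$ satisfies $\pi\zeta_{31}=\zeta_{31}^p\pi$. So $\beta=\pi^r$ commutes with $E$ and with $\pi$, and hence lies in $E_0$. As $\pi$ permutes the eigenlines of $\zeta_{31}$ in cycles of length $r$,
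\[P_p=N_{E_0/\Q}(T^r-\beta).\]
Thus $J_p$ is simple if and only if $\Q(\beta)=E_0$ and $T^r-\beta$ is irreducible over $E_0$. By the formula of Shimura and Taniyama (see \cite{Ta}), the valuations of $\beta$ at the primes of $E_0$ above $p$ are the numbers $|\Phi\cap aH|$.

--- \emph{Case $r$ even} : Then $E_0$ is real and $\beta=\pm p^{r/2}$. If $r<30$, then $\Q(\beta)\neq E_0$. If $r=30$, then $\beta$ is a cube. So $J_p$ is not simple.

For odd $r$, a faithful character of $(\Z/31)^\times/H$ is odd. Its sum over $\Phi$ is nonzero, so no nontrivial translation preserves the function $aH\mapsto|\Phi\cap aH|$. Hence $\Q(\beta)=E_0$. By Capelli's theorem it remains to decide whether $\beta$ is a $q$-th power in $E_0$ for some prime $q\mid r$. For $r=1$ there is nothing to check.

--- \emph{Case $r=3$ or $5$} : Here $H=\{1,5,25\}$ or $\{1,2,4,8,16\}$, which meets $\Phi$ in $2$ or $4$ elements. So $\beta$ is not an $r$-th power.

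--- \emph{Case $r=15$} : Here $E_0=\Q(\sqrt{-31})$, and $\Phi$ contains the nine squares $1,2,4,5,7,8,9,10,14$. So
\[(\beta)=\mathfrak p^9\,\overline{\mathfrak p}^{\,6}=(p^2\mathfrak p)^3\]
for a prime $\mathfrak p$ above $p$. Thus $\beta$ is not a fifth power. Since the units $\pm1$ are cubes, $\beta$ is a cube exactly when $\mathfrak p$ is principal.

The Hilbert class field of $\Q(\sqrt{-31})$ has degree $3$ over it and is not abelian over $\Q$. So it meets $E$ in $\Q(\sqrt{-31})$, and $\mathfrak p$ is non-principal for two thirds of the primes with $r=15$. The density is $(1+2+4+8\cdot\frac23)/30=37/90$.
\end{proof}

So the field $K^*$ in (1.4) cannot be replaced by the smallest field over which the monodromy groups are connected.

\end{document}
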